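# Proportionality up to One and Pareto Optimality in Polynomial Time for Public Decisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a group decides several issues at once, each member should receive a fair share and the outcome should be efficient. Conitzer, Freeman, and Shah (2017) formalized the first goal as *proportionality up to one issue* (Prop1). They showed that an outcome satisfying Prop1 and Pareto optimality always exists, but left open whether one can be found in polynomial time. Efficient algorithms are known for the special case of private goods.

In this paper, we give a polynomial-time algorithm for the general problem. It handles arbitrary nonnegative additive utilities and any matroid constraint, so it also applies to committee elections. Its outcome is *fractionally* Pareto optimal and satisfies Prop1+, a strengthening of Prop1 modeled on the axiom EJR+ of Brill and Peters (2023). We certify Prop1+ by a price system in which no candidate costs more than one unit, and we find such a system by convex optimization and iterative rounding. We also discuss guarantees for groups of voters.

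## 1 Introduction

Many collective decisions affect everyone at once. A council settles a list of issues, an association elects a board, or a library buys a fixed number of books. Two basic requirements in these settings are proportionality and efficiency. Proportionality asks that each of the $n$ voters obtain a $1/n$ fraction of the utility of her favorite outcome. As this can be impossible, Conitzer et al. (2017) introduced Prop1, under which each voter must be able to reach her share by changing a single decision.

Either requirement is easy to meet on its own: round robin satisfies Prop1, and maximizing total utility is Pareto optimal. Maximizing Nash welfare achieves both, but is NP-hard. Conitzer et al. left open whether both can be achieved in polynomial time. For private goods, Barman and Krishnamurthy (2019) gave a positive answer by rounding a market equilibrium. To the best of our knowledge, the question for public decisions has remained open.

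There were reasons to expect hardness. Combining Pareto optimality with the pessimistic proportional share is NP-hard (Conitzer et al., 2017), and so is combining it with justified representation (Dong, 2026). Moreover, the method for private goods fails. One public decision can supply utility to many voters, and it may happen that *every* rounding of the fractional Nash optimum violates Prop1 (Example 2).

### 1.1 Our Contribution

We answer the question positively, in a more general setting and with stronger guarantees.

**Theorem 1.** *For every matroid and all nonnegative additive utilities, there is an outcome that satisfies Prop1+ and is fractionally Pareto optimal. Such an outcome can be computed in deterministic polynomial time. In particular, a Prop1 and Pareto optimal outcome of a public decision problem can be computed in polynomial time.*

Our approach resembles that of Brill and Peters (2023) to multiwinner voting. They base a claim to representation on a single unselected candidate instead of a whole set, and they control such claims with price systems. In the same way, Prop1+ replaces a voter's favorite outcome by individual replacement candidates. This fits well with efficiency: in an outcome of maximum weighted welfare, a replacement never scores more than the candidate it replaces. The scores of the selected candidates therefore bound the claims of all voters.

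We turn scores into prices by capping them at one. The cap limits each voter's loss from rounding to $1-1/n$. The main step is to scale the scores so that, in a suitable fractional count, $n$ selected candidates exceed the cap. At this scale, the "up to one" allowance covers the rounding loss of every voter, however large or small her own best change is.

### 1.2 Related Work

Aziz et al. (2020) extended the result for private goods to mixtures of goods and chores. Garg et al. (2021) studied the selection of $k$ public goods. They showed that maximizing Nash welfare again yields Prop1 and Pareto optimality, and is again NP-hard. Fain et al. (2018) studied public goods under matroid constraints and computed approximate core outcomes by local search, which does not ensure Pareto optimality. For approval ballots, Peters et al. (2026) combine EJR+ with approximate efficiency in polynomial time.

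Several of our tools come from earlier work. Price systems for committees are due to Peters and Skowron (2020). Caps on what an item can earn were introduced for private goods by Cole and Gkatzelis (2015), and Cole et al. (2017) gave a convex program for them. Our potential function is a public-goods analogue of the dual of that program. Capped payments also appear in the work of Kroer and Peters (2025) and Becker et al. (2026). Our rounding follows the iterative relaxation method of Beck and Fiala (1981), and it uses a bound on faces of matroid polytopes that appears in Grandoni et al. (2014).

## 2 Preliminaries

### 2.1 Setting

There is a set $N=\{1,\dots,n\}$ of *voters* and a set $C$ of $m$ *candidates*. A matroid of rank $k\ge1$ on $C$ is given by an independence oracle, and its bases are the *outcomes*. Voter $i$ has a rational utility $u_i(c)\ge0$ for each candidate $c$. After scaling, we assume that utilities are integers bounded by some $U\ge1$. Polynomial time means polynomial in $n$, $m$, and $\log U$. We assume $n\ge2$, since a single voter can be given her favorite outcome.

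For any function $h$ on $C$, we write $h(W)=\sum_{c\in W}h(c)$ for $W\subseteq C$ and $h(x)=\sum_c x_ch(c)$ for $x\in\mathbb R^C$. The convex hull $P$ of the incidence vectors of outcomes is the set of *fractional outcomes*.

Two special cases are of particular interest. In *public decision making*, $C$ is partitioned into $k$ issues and an outcome contains one candidate from each. In a *committee election*, every set of $k$ candidates is an outcome.

### 2.2 Proportionality and Efficiency Notions

Given an outcome $W$ and $e\in W$, call $f\in C$ a *replacement* for $e$ if $W-e+f$ is an outcome. In particular, $e$ is a replacement for itself. Define
$$\bar u_i(e)=\max\{u_i(f): f\text{ is a replacement for }e\},\qquad \gamma_i=\max_{e\in W}\big(\bar u_i(e)-u_i(e)\big).$$
Both quantities depend on $W$. The number $\gamma_i\ge 0$ is the most that voter $i$ can gain from one change.

**Definition 1 (Prop1).** An outcome $W$ satisfies *Prop1* if $u_i(W)+\gamma_i\ge u_i(T)/n$ for every voter $i$ and every outcome $T$.

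**Definition 2 (fPO).** An outcome $W$ is *fractionally Pareto optimal (fPO)* if no $x\in P$ satisfies $u_i(x)\ge u_i(W)$ for all $i$, with at least one strict inequality.

Pareto optimality is the weaker requirement that no outcome dominates $W$ in this way.

### 2.3 Tools

We use two exchange properties of bases $W$ and $T$ (Brualdi, 1969).

- *Bijective exchange.* There is a bijection $\pi:W\to T$ such that $W-e+\pi(e)$ is a basis for every $e\in W$.
- *Symmetric exchange.* For every $e\in W\setminus T$, there is $f\in T\setminus W$ such that both $W-e+f$ and $T-f+e$ are bases.

We also use two consequences of the ellipsoid method (Grötschel et al., 1988). First, an optimal vertex of a linear program over $P$ with additional explicit variables and constraints can be found in polynomial time. Second, consider a convex function that can be evaluated to any precision in polynomial time. It can be minimized over a box, up to additive error $\delta$, in time polynomial in the input size and $\log(1/\delta)$.

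## 3 Robust Proportionality and Price Systems

### 3.1 Proportionality Without an Alternative Outcome

Prop1 requires a voter to support her claim with an entire outcome $T$. We instead let her name a replacement for each selected candidate separately. These replacements need not be distinct or compatible with each other.

**Definition 3 (Prop1+).** An outcome $W$ satisfies *Prop1+* if, for every voter $i$,
$$u_i(W)+\gamma_i\ \ge\ \frac1n\sum_{e\in W}\bar u_i(e).$$

**Proposition 1.** *Prop1+ implies Prop1 and can be verified in polynomial time.*

*Proof.* For every outcome $T$, bijective exchange gives $u_i(T)=\sum_{e\in W}u_i(\pi(e))\le\sum_{e\in W}\bar u_i(e)$. All replacements can be listed with $km$ oracle calls. ∎

In public decision making, the two axioms coincide. In committee elections, Prop1+ is strictly stronger.

**Example 1.** Let $n=2$ and $k=4$, with utilities in $\{0,1\}$. Voter 1 approves $c_1,\dots,c_4$, and voter 2 approves only $c_5$. The committee $\{c_1,\dots,c_4\}$ satisfies Prop1. It violates Prop1+, because $c_5$ can replace each of the four winners and $0+1<4/2$. The same candidate witnesses a violation of EJR+.

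### 3.2 Capped Price Systems

The next example shows why the method for private goods does not carry over.

**Example 2.** There are 64 voters, split into two groups of 32. Five binary issues matter only to the first group. For each of the 32 ways to decide them, one voter in this group gets utility 1 from each issue decided that way. There are also 64 further issues, each of which gives utility 1 to a single voter of our choice.

Split every binary issue evenly, and give each voter in the second group two of the further issues. The utilities are then $5/2$ in the first group and $2$ in the second. This fractional outcome maximizes weighted welfare for the reciprocal weights $2/5$ and $1/2$, so it maximizes Nash welfare. Since $2/5<1/2$, every fractional Nash optimum gives all further issues to the second group.

However the binary issues are rounded, one voter gets utility 0. Her share is $69/64$ and her best change gains 1, so Prop1 fails.

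Here, voters rely on a few decisions that carry a large amount of weighted welfare. We limit this reliance by capping prices. Given weights $w\in\mathbb R^N_{>0}$, define the *score* and the *price* of a candidate $c$, and the *payment* of voter $i$, by
$$v(c)=\sum_{i\in N}w_iu_i(c),\qquad q(c)=\min\{v(c),1\},\qquad p_i(c)=\frac{w_iu_i(c)}{\max\{v(c),1\}}.$$
Thus $\sum_i p_i(c)=q(c)\le1$. The *excess* of $c$ is
$$r(c)=\min\left\{1,\ n\left(1-\frac1{\max\{v(c),1\}}\right)\right\}.$$
It equals 0 if $v(c)\le1$ and equals 1 if $v(c)\ge n/(n-1)$. Hence $r(W)$ is a continuous count of the selected candidates that exceed the cap.

Call voter $i$ *saturated* if $w_i\ge4$, and fix $\varepsilon=1/(24k^2)$.

**Definition 4 (Capped Price System).** The weights $w$ form a *capped price system* for an outcome $W$ if the following conditions hold.

- **(C1)** $v(f)\le(1+\varepsilon)v(e)$ whenever $f$ is a replacement for $e\in W$.
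- **(C2)** $p_i(W)\ge q(W)/n-(1-1/n)-\varepsilon$ for every unsaturated voter $i$.
- **(C3)** $r(W)\le n$. If some voter is unsaturated, then also $r(W)\ge n-\varepsilon$.

**Proposition 2.** *Every outcome with a capped price system satisfies Prop1+.*

*Proof.* First let $i$ be saturated. If $\bar u_i(e)>0$, then $e$ has a replacement of score at least 4. By (C1), $v(e)\ge2$, so $r(e)=1$. By (C3), there are at most $n$ such candidates $e\in W$. Therefore $\sum_{e\in W}\bar u_i(e)\le u_i(W)+n\gamma_i$, which suffices.

Now let $i$ be unsaturated. We claim that the score, price, and excess of every candidate satisfy
$$(1-r)v\ \le\ q-\left(1-\frac1n\right)\left(r+\frac{r^2}{n}\right).\tag{1}$$
If $v\le1$, both sides equal $v$. If $v\ge n/(n-1)$, the left side is 0 and the right side is $1/n^2$. In the remaining range, $v=1/(1-r/n)\ge1+r/n$ and $v-1=rv/n$. Hence
$$(1-r)v=1-(n-1)(v-1)=1-\left(1-\frac1n\right)rv,$$
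which gives (1).

For $e\in W$, we have two bounds on the claim of voter $i$. Condition (C1) gives $w_i\bar u_i(e)\le(1+\varepsilon)v(e)$, and the definition of $\gamma_i$ gives $\bar u_i(e)\le u_i(e)+\gamma_i$. Combine them with coefficients $1-r(e)$ and $r(e)$. Using (1), which also shows $(1-r(e))v(e)\le1$, we obtain
$$w_i\bar u_i(e)\le q(e)-\left(1-\frac1n\right)\left(r(e)+\frac{r(e)^2}{n}\right)+\varepsilon+r(e)w_iu_i(e)+r(e)w_i\gamma_i.$$
By the definition of the excess, $r(e)w_iu_i(e)/n\le w_iu_i(e)-p_i(e)$. Sum over $W$, divide by $n$, and use $r(W)\le n$:
$$\frac{w_i}{n}\sum_{e\in W}\bar u_i(e)-w_i\big(u_i(W)+\gamma_i\big)\le\frac{q(W)}n-p_i(W)-\left(1-\frac1n\right)\left(\frac{r(W)}n+\frac1{n^2}\sum_{e\in W}r(e)^2\right)+k\varepsilon.$$
By (C2) and (C3),
$$\frac{q(W)}n-p_i(W)-\left(1-\frac1n\right)\frac{r(W)}n\le2\varepsilon.$$
Since $r(W)\ge n/2$, the Cauchy–Schwarz inequality gives $\sum_{e\in W} r(e)^2\ge n^2/(4k)$. The right-hand side above is therefore at most $3k\varepsilon-1/(8k)=0$. ∎

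## 4 Computing Proportional and Efficient Outcomes

It remains to find an fPO outcome with a capped price system. We choose the weights in Sections 4.1 and 4.2, round a fractional outcome in Section 4.3, and combine these steps in Section 4.4. Set
$$B=2n(k+2)\big(1+\lceil\log_2(nU)\rceil\big),\qquad \Delta=m!\,U^m,\qquad \eta=\frac{\varepsilon\,3^{-B}}{64\,kmnU\Delta}.$$
These numbers have polynomial encoding length, and $16kmn\eta\le\varepsilon$.

### 4.1 Equalizing Payments

Write $w_i=\exp(z_i)$, and let $v_z$ denote the resulting scores. Let $g(v)=v$ for $v\le1$ and $g(v)=1+\ln v$ for $v\ge1$. For a *budget* $b\in[1/(2n),\,k+1]$, define
$$\psi_W(z)=\sum_{c\in W}g(v_z(c)),\qquad \Psi(z)=\max_{W\text{ outcome}}\psi_W(z),\qquad \Phi_b(z)=\Psi(z)-b\sum_{i\in N}z_i.$$

These functions are convex. Indeed, $\ln v_z(c)$ is convex in $z$ unless the score is identically zero, and $s\mapsto g(\exp(s))$ is convex and increasing. Since $g$ is strictly increasing, $\Psi(z)$ is attained by running the greedy algorithm in order of decreasing score. The reason for this choice of $g$ is the identity
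$$\frac{\partial\psi_W}{\partial z_i}=p_i(W).\tag{2}$$

Let $Z=(-\infty,2]^N$. Call $z\in Z$ *$b$-stable* if $\Phi_b(z)\le\inf_Z\Phi_b+\eta^2$.

Suppose that $z\in Z$ satisfies $\Phi_b(z)\le\Phi_b(0)+1$. Since $\Psi\ge0$ and $\Phi_b(0)\le k(1+\ln(nU))$, we get $\sum_i z_i\ge-2n(k+1)(1+\ln(nU))$. As all coordinates are at most 2, each is at least $-B$. Hence the infimum is attained in the box $[-B,2]^N$, and all $b$-stable points lie in this box.

We treat nearly equal scores as tied. Given $z$, sort the candidates by decreasing score. Cut the list into *classes* wherever a score is more than $1+4\eta$ times the next one. Let $C_j$ be the union of the first $j$ classes, and let
$$\mathcal B=\{W\text{ outcome}: |W\cap C_j|=\operatorname{rank}(C_j)\text{ for all }j\}.$$
The convex hull $P_{\mathcal B}$ of these outcomes is a face of $P$.

**Observation 1.** *The following statements hold.*

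1. *If $\|z'-z\|_\infty\le\eta$, then $\Psi(z')$ is attained by an outcome in $\mathcal B$.*
2. *If $W\in\mathcal B$ and $f$ is a replacement for $e\in W$, then $v(f)\le(1+8m\eta)v(e)$.*
3. *If $W,W'\in\mathcal B$, then $|q(W)-q(W')|\le4km\eta$ and $|r(W)-r(W')|\le4kmn\eta$.*

*Proof.* Passing to $z'$ changes each score by a factor of at most $\exp(\eta)$. Since $\exp(2\eta)\le1+4\eta$, the order between classes is preserved. This proves the first statement.

Within a class, either all scores are zero or their logarithms differ by at most $4m\eta$. A replacement for $e$ cannot lie in an earlier class than $e$, as the new outcome would exceed the rank of some $C_j$. This proves the second statement.

All outcomes in $\mathcal B$ contain equally many candidates from each class. As functions of $\ln v$, the price is 1-Lipschitz and the excess is $n$-Lipschitz. This proves the third statement. ∎

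**Proposition 3.** *Let $z$ be $b$-stable. Then*

1. *some $x\in P_{\mathcal B}$ satisfies $p_i(x)\ge b-5k\eta$ for all unsaturated voters $i$, and*
2. *every $W\in\mathcal B$ satisfies $q(W)\le nb+7km\eta$.*

*Proof.* Moving $z$ by at most $\eta$ in each coordinate multiplies each payment by a factor between $1-2\eta$ and $1+4\eta$.

For the first statement, we may assume that some voter is unsaturated. Let $d$ be a probability vector supported on the unsaturated voters. Then $z+\eta d\in Z$, because $\ln4+\eta<2$. Let $W\in\mathcal B$ attain $\Psi(z+\eta d)$. Stability and (2) give
$$b\eta-\eta^2\le\Psi(z+\eta d)-\Psi(z)\le\psi_W(z+\eta d)-\psi_W(z)\le\eta(1+4\eta)\sum_i d_ip_i(W).$$
Since $p_i(W)\le k$, it follows that $\sum_i d_ip_i(W)\ge b-5k\eta$. Such a $W$ exists for every $d$, so the minimax theorem yields $x$.

For the second statement, let $W\in\mathcal B$ attain $\Psi(z-\eta\mathbf 1)$. In the same way,
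$$-nb\eta-\eta^2\le\psi_W(z-\eta\mathbf 1)-\psi_W(z)\le-\eta(1-2\eta)q(W).$$
Thus $q(W)\le nb+3k\eta$. Observation 1 extends the bound to all of $\mathcal B$. ∎

### 4.2 Choosing the Budget

We next adjust the budget so that the total excess is just below $n$. Let $R(z)=r(W)$ for an outcome $W$ of maximum score.

The $j$-th largest score in $W$ is the maximum, over independent sets of size $j$, of the smallest score in the set. So $R$ does not depend on the choice of $W$, and $R$ is $kn$-Lipschitz with respect to $\|\cdot\|_\infty$. We do not need $R$ to be monotone in the budget.

**Proposition 4.** *In polynomial time, one can find a budget $b$ and rational weights $w$ such that $z=\ln w$ is $b$-stable and one of the following holds:*

1. $n-3\varepsilon/4\le R(z)\le n-\varepsilon/4$;
2. *all voters are saturated and $R(z)\le n-\varepsilon/4$.*

*Proof.* For any budget $b$, we can compute a point $z_b\in[-B,2]^N$ that minimizes $\Phi_b$ up to an error of $\eta^2/4$. Let $\tau=n-\varepsilon/2$. At every point considered below, we estimate $R$ with error at most $\varepsilon/16$, and we stop if the estimate is within $\varepsilon/8$ of $\tau$. If we do not stop, then we know the sign of $R-\tau$, and $|R-\tau|>\varepsilon/16$.

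For $b=1/(2n)$, Proposition 3 gives $q(W)<1$ on $\mathcal B$, so $R(z_b)=0$. For $b=k+1$, the same proposition shows that all voters are saturated at every $b$-stable point, since $p_i(x)\le k$. If $R(z_{k+1})<\tau$, we stop with this point.

Otherwise, we bisect the budget interval while maintaining $R(z_{b^-})<\tau<R(z_{b^+})$, until $b^+-b^-\le\eta^2/(16nB)$. The functions $\Phi_{b^-}$ and $\Phi_{b^+}$ then differ by at most $\eta^2/16$ on the box. Thus both endpoints minimize $\Phi_{b^-}$ up to $\eta^2/2$. By convexity, so does every point on the segment between them.

We now fix $b=b^-$ and bisect this segment. Until we stop, the values of $R$ at its endpoints differ by more than $\varepsilon/8$. The endpoints therefore stay at distance at least $\varepsilon/(8kn)$, so we stop after polynomially many steps.

Finally, round each weight down to a rational number, changing $z$ by at most $\eta^2/(4n(k+1))$ per coordinate. Since $\Phi_b$ is $2n(k+1)$-Lipschitz, the resulting point is $b$-stable. The value of $R$ changes by at most $\varepsilon/16$, so one of the two alternatives holds. ∎

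### 4.3 Rounding

Because prices are capped, we can round while nearly preserving all payments.

**Proposition 5.** *Given rational weights and a rational $x\in P_{\mathcal B}$, one can find in polynomial time an outcome $W\in\mathcal B$ with $p_i(W)\ge p_i(x)-(1-1/n)$ for all $i\in N$.*

*Proof.* We maintain a set $A$ of active voters and a face $P'$ of $P$, starting with $A=N$ and $P'=P_{\mathcal B}$. In each iteration, we compute an optimal vertex $(y,s)$ of
$$\max\ s\quad\text{subject to}\quad y\in P',\qquad p_i(y)\ge p_i(x)+s\ \text{ for all }i\in A.$$
The optimal value is nonnegative in the first iteration, because $x$ is feasible. It stays nonnegative, because the previous solution will remain feasible.

Let $j=|A|$, and let $F$ be the face of $P'$ that contains $y$ in its relative interior. Then $\dim F\le j-1$. Otherwise, $F\times\mathbb R$ would have dimension greater than $j$, and we could move $(y,s)$ in two opposite directions without changing any of the $j$ quantities $p_i(y)-s$.

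Let $J=\{c:y_c=1\}$, which is the set of candidates contained in every vertex of $F$. We claim that
$$\sum_{c\notin J}y_c=k-|J|\le\dim F.\tag{3}$$
Fix a vertex $T$ of $F$. For each $e\in T\setminus J$, choose a vertex $T'$ of $F$ that omits $e$. Symmetric exchange gives $f\in T'\setminus T$ such that $T-e+f$ and $T'-f+e$ are outcomes. Their midpoint equals that of $T$ and $T'$, so both lie in $F$. The $k-|J|$ directions $\mathbf 1_f-\mathbf 1_e$ obtained in this way are linearly independent, as their coordinates in $T$ show. This proves (3).

Since $\sum_i p_i(c)\le1$ for every $c$, some active voter $i$ satisfies
$$\sum_{c\notin J}y_c\,p_i(c)\le\frac{j-1}{j}\le1-\frac1n.$$
For this voter, $p_i(J)\ge p_i(x)-(1-1/n)$. We remove her from $A$ and restrict $P'$ by fixing all coordinates in $J$ to 1. Every outcome in the new face satisfies her bound.

In the last iteration, $j=1$. By (3), $J$ is then an outcome, and we return it. ∎

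### 4.4 The Algorithm

**Algorithm 1 (Capped Price Rule).**

1. Compute $b$ and $w$ by Proposition 4, and form the classes defining $\mathcal B$.
2. By linear programming, find $x\in P_{\mathcal B}$ with $p_i(x)\ge b-5k\eta$ for all unsaturated voters $i$.
3. Round $x$ to an outcome $W\in\mathcal B$ by Proposition 5, and return $W$.

*Proof of Theorem 1.* The program in Step 2 is feasible by Proposition 3. All payments are rational numbers of polynomial encoding length, so the algorithm runs in polynomial time.

We first check that $w$ is a capped price system for $W$. Condition (C1) follows from Observation 1. For every unsaturated voter $i$, Propositions 3 and 5 give
$$p_i(W)\ge b-5k\eta-\left(1-\frac1n\right)\ge\frac{q(W)}n-12km\eta-\left(1-\frac1n\right),$$
which implies (C2). Observation 1 gives $|r(W)-R(z)|\le\varepsilon/4$, so Proposition 4 implies (C3). By Proposition 2, $W$ satisfies Prop1+.

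It remains to show that $W$ is exactly fPO, although we treated nearly equal scores as tied. Suppose that it is not. Then the linear program
$$\max\ \sum_{i\in N}\big(u_i(y)-u_i(W)\big)\quad\text{subject to}\quad y\in P,\qquad u_i(y)\ge u_i(W)\ \text{ for all }i$$
has a positive optimum, attained at a vertex $y$. The polytope $P$ is described by nonnegativity and rank constraints. So $y$ solves $m$ independent equations with integer right-hand sides and integer coefficients of absolute value at most $U$. By Cramer's rule, the optimum is at least $1/\Delta$. Every summand is nonnegative and every weight is at least $\exp(-B)$, so
$$v(y)-v(W)\ge\exp(-B)/\Delta.$$

On the other hand, bijective exchange and Observation 1 give $v(T)\le(1+8m\eta)v(W)$ for every outcome $T$. All weights are below 8, so $v(W)\le8knU$. Hence
$$v(y)-v(W)\le64kmnU\eta<\exp(-B)/\Delta,$$
a contradiction. ∎

## 5 Extensions

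We now turn from individual voters to groups. Unless P = NP, no polynomial-time rule is Pareto optimal and gives justified representation to all groups (Dong, 2026). We describe two guarantees that remain possible.

### 5.1 Designated Groups

Theorem 1 applies to any groups that are specified in advance, even if they overlap.

**Proposition 6.** *Consider a committee election with utilities in $\{0,1\}$ and nonempty groups $S_1,\dots,S_h$ whose union is $N$. One can compute in polynomial time an fPO committee with the following property: if all members of $S_j$ approve a common unselected candidate, then their average utility is at least $k/h-1$.*

*Proof.* Replace each group by one voter whose utility is the group's average, and apply Theorem 1. A fractional Pareto improvement for the original voters would also be one for the new voters, so the committee is fPO. A commonly approved unselected candidate can replace every winner. For the corresponding new voter, $\bar u(e)=1$ for all $e\in W$ and $\gamma\le1$, so Prop1+ gives the bound. ∎

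This argument needs Prop1+. Prop1 gives the same bound only if a whole committee is commonly approved.

### 5.2 The Additive Core

Normalize utilities to lie in $[0,1]$. Following Fain et al. (2018), an outcome $W$ is in the *$(0,\alpha)$-core* if there are no group $S$ and outcome $T$ such that $\frac{|S|}{n}u_i(T)\ge u_i(W)+\alpha$ for all $i\in S$, with at least one strict inequality. They proved existence for matroids with $\alpha=2$.

If running time is not a concern, the swap argument for Proportional Approval Voting (Aziz et al., 2017) gives the optimal constant, once harmonic numbers are extended to real arguments. We are not aware of an earlier statement of this fact.

**Proposition 7.** *Every matroid instance has a Pareto optimal outcome in the $(0,1)$-core. No smaller constant works for all instances.*

*Proof.* Let $H(t)=\sum_{j\ge1}\big(\frac1j-\frac1{j+t}\big)$ for $t>-1$. This function is strictly increasing and concave, and $H(t)-H(t-1)=1/t$ for $t>0$. Let $W$ maximize $\sum_iH(u_i(W))$. Then $W$ is Pareto optimal.

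Let $a,a'\in[0,1]$ and $t\ge a'$. By concavity, $H(t+a-a')-H(t)$ is at least $(a-a')/(t+1)$ if $a\ge a'$, and at least $(a-a')/t$ otherwise. In both cases it is at least $a/(t+1)-a'/t$, where $0/0=0$.

Apply this bound to the $k$ swaps in a bijective exchange between $W$ and any outcome $T$. None of them improves the objective. Summing over swaps and voters gives
$$\sum_{i\in N}\frac{u_i(T)}{u_i(W)+1}\le n.$$
A blocking group alone would contribute more than $n$ to this sum.

For tightness, let each of $n-1$ issues give utility 1 to a single voter of our choice. Some voter receives nothing, and she blocks for every $\alpha<1-1/n$. ∎

## 6 Conclusion

We have shown that proportionality up to one issue and Pareto optimality can be achieved together in polynomial time, for public decisions and under every matroid constraint. Stating a voter's claim in terms of single replacements allows one price system to bound all claims. Choosing the scale of that system correctly lets the "up to one" allowance cover the loss from rounding.

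Several questions remain. First, our algorithm relies on the ellipsoid method, and its running time depends on $\log U$. Is there a combinatorial or strongly polynomial algorithm? Second, our choice of scale uses that all voters have the same entitlement $1/n$. Does the result extend to unequal entitlements? Third, we do not know whether a comparable guarantee holds for the intersection of two matroids, where a single replacement no longer preserves feasibility.
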